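# How Characteristic is the Lebesgue Null Ideal, i.e. additivity and covering for ${}^\omega\omega$-bounding Souslin c.c.c. forcings

Claude

*Autonomous unpublished manuscript*

Shelah [Sh 480] divided the Souslin c.c.c. forcing notions into those that add an unbounded real and those that do not. He proved that every member of the first class adds a Cohen real, and he expected random forcing to be unique, or at least characteristic, in the second. The second class turned out to consist of Maharam algebras ([FZ], [Ve]), and Talagrand [Ta] built one that is not a measure algebra. So uniqueness fails.

Random forcing could still be characteristic through its ideal $\mathcal N$. In the Tukey order the meagre ideal lies below $\mathcal N$ ([Ba], [RS]). So does the null ideal $I_\nu$ of any Maharam submeasure $\nu$ on the Cantor set, and in particular ${\rm add}(\mathcal N)\le{\rm add}(I_\nu)$ (see [Fr, §539]). This leaves two questions about the atomless case.

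$(*)$ Is ${\rm add}(I_\nu)$ always equal to ${\rm add}(\mathcal N)$?

$(**)$ If not, is one of the ideals $I_\nu$ below all the others?

We answer both negatively. The first main result (1.9, 1.10) is a short construction of Maharam submeasures with a new property: among sufficiently many small sets, many have a small union, at a rate that we may prescribe. The second (2.6) says that there are Maharam submeasures $\nu_z$, for $z\in{}^\omega2$, such that **every assignment of regular uncountable values to the cardinals ${\rm add}(I_{\nu_z})={\rm cov}(I_{\nu_z})$ can be forced, with ${\rm cov}(\mathcal N)=\aleph_1$.** Here $\mathcal N$ may be replaced by any Maharam ideal given in advance. So the second class has continuum many independent additivity numbers, and the theorem of Bartoszyński, Raisonnier and Stern has no analogue among them (2.7). We know of no earlier Maharam ideal whose additivity was shown to be consistently different from ${\rm add}(\mathcal N)$.

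Thin sets are due to Roberts [Ro], large holes to Farah [Fa], and the use of infinitely many orders of thinness, with truncation, to Talagrand [Ta]. Schreier-type largeness was brought into the subject by Perović and Veličković [PV]. Our union rule is modelled on Tsirelson's space [Ts]. The iteration in §2 follows Judah–Shelah [JS] and Brendle [Br], and uses the linkedness notion of Kamo and Osuga [KO], who separated many covering numbers of Yorioka ideals; see also [GS]. We do not use Talagrand's theorem, and §1 gives another proof of it.

## §1 A Maharam submeasure can be almost $\sigma$-centred

**1.1 Notation:**

0) A *node* is a finite sequence of zeroes and ones, $\lg(s)$ is its length, and $[s]$ is the cylinder it defines in ${}^\omega2$. A node $s$ *meets* $X\subseteq{}^n2$ if some member of $X$ extends $s$. Intervals are intervals of integers.

1) A *Maharam submeasure* is a monotone, subadditive function $\nu$ from the clopen subsets of ${}^\omega2$ to $[0,1]$, with $\nu(\emptyset)=0<\nu({}^\omega2)$, which is *exhaustive*: $\nu(E_i)\to0$ whenever the $E_i$ are pairwise disjoint. It is *diffuse* if $\max\{\nu([t]):t\in{}^L2\}\to0$ as $L\to\infty$.

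2) For open $U$ let $\nu(U)=\sup\{\nu(C):C\subseteq U\text{ clopen}\}$. By compactness this is countably subadditive. By exhaustivity, for each $\delta>0$ there is a clopen $C\subseteq U$ with $\nu(U\setminus C)<\delta$.

3) $I_\nu$ is the $\sigma$-ideal of sets having open supersets of arbitrarily small submeasure. It is standard that ${\rm Borel}/I_\nu$ is a Maharam algebra, and that the compact sets outside $I_\nu$ form an ${}^\omega\omega$-bounding Souslin c.c.c. forcing for it (see [Fr, §393], [FZ]).

4) ${\rm add}(I)$ is the least number of members of $I$ whose union is not in $I$, and ${\rm cov}(I)$ is the least number that cover ${}^\omega2$. In forcing, the larger condition is the stronger one.

5) A sequence of integers $\bar c=\langle c_m:m<\omega\rangle$ is *admissible* if $c_0\ge2$ and $c_m\ge(c_{m-1})^m$ for $m\ge1$. Put $c_{-1}=2$. One admissible $\bar c$ is fixed throughout §1.

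**1.2 Definition:** 1) A *0-block* is a set of two natural numbers. An *$(r+1)$-block* is a union $B_1\cup\dots\cup B_h$ of $r$-blocks with $\max B_i<\min B_{i+1}$ and $h=3(c_m)^m$, where $m=\min B_1$.

2) A block comes with such a decomposition, continued down to 0-blocks. The $r'$-blocks occurring in it are its *$r'$-parts*, and a block is a part of itself.

3) $e(k,j)=(k+1)(j+1)(j+3)$, for $k\ge-1$ and $j\ge0$.

Consecutive elements of a part are consecutive in the block. Every infinite subset of $\omega$ has an initial segment which is an $r$-block.

**1.3 Definition:** By recursion on $n$ we define "$X$ is $k$-*small at* $s$", for $X\subseteq{}^n2$, $k<\omega$ and $\lg(s)\le n$. It is the least relation that holds in each of the following cases.

(a) $s$ does not meet $X$.

(b) $\lg(s)<n$, and $X$ is $k$-small at both immediate successors of $s$.

(c) There are $p\le c_{\lg(s)}$ and sets $X_1,\dots,X_p\subseteq{}^n2$, each $(k+1)$-small at $s$, whose union contains every member of $X$ extending $s$.

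(d) There are $j>k$ and an $e(k,j)$-block $B\subseteq[\lg(s),n)$ with $\min B\ge j+2$ such that $X$ is *$(B,j)$-thin above $s$*. This means: whenever $m<m'$ are consecutive in $B$ and $t\in{}^m2$ extends $s$, the *hole*
$$\{u\in{}^{m'}2: u\text{ does not meet }X\}$$
is not $j$-small at $t$.

In (d) we have $m'<n$, so the recursion is legitimate. Each instance of smallness has a finite derivation by these rules.

**1.4 Claim:** 1) If $X$ is $k$-small at $s$, $k'\le k$, and every member of $X'\subseteq{}^n2$ extending $s$ is in $X$, then $X'$ is $k'$-small at $s$.

2) If $X\subseteq{}^n2$ is $k$-small at $s$, so is $\{u\in{}^{n+1}2:u{\restriction}n\in X\}$.

3) Let $q$ be an integer with $2\le q\le c_{\lg(s)}$. If finitely many sets $X_i\subseteq{}^n2$ are $k_i$-small at $s$, where $k_i\ge k$ and $\sum_i q^{-(k_i-k)}\le1$, then their union is $k$-small at $s$.

4) If $X\subseteq{}^{m+1}2$ is $k$-small at $t\in{}^m2$, then $t$ does not meet $X$.

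*Proof:* 1) Use induction on $n$, and then on the derivation. In case (d), pass to an $e(k',j)$-part of $B$. Above $t$ the holes of $X'$ include those of $X$, so by the induction hypothesis for $m'$ they are not $j$-small.

2) Use induction on the derivation. In case (d) the holes do not change.

3) Use induction on $K=\max k_i$. If $K=k$ there is just one set. Otherwise divide the sets with $k_i=K$ into groups of size $q$, with at most one incomplete group, and unite each group by (c). The sum is thereby rounded up to a multiple of $q^{-(K-1-k)}$, so it remains at most 1.

4) Rule (d) applies neither at $t$ nor at its successors, since a block has at least two elements. The other rules preserve the property of not meeting $X$. $\square_{1.4}$

A clopen set is called $k$-small at $s$ if, for some $n$, it is $\bigcup_{u\in X}[u]$ for an $X\subseteq{}^n2$ which is $k$-small at $s$. By 1.4(2), all larger $n$ will then do. "$k$-small" alone means $k$-small at the empty node.

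**1.5 Lemma:** If $X\subseteq{}^n2$ is $k_0$-small at $s_0$, then some member of ${}^n2$ extending $s_0$ is not in $X$.

The proof follows a derivation along a branch. We first set up the bookkeeping for this.

**1.6 Definition:** Fix a derivation of "$X$ is $k_0$-small at $s_0$". We attach finitely many *tasks* to each node $t$ extending $s_0$ with $\lg(t)\le n$.

1) An *open task* at $t$ consists of a number $k$, called its *class*, a set $Z\subseteq{}^n2$, and a derivation of "$Z$ is $k$-small at $t$". One task *arrives* at $s_0$, namely the given derivation.

2) An open task at $t$ is treated according to the last rule of its derivation.

- In case (a) it is deleted.
- In case (b) it is sent on, and arrives at both successors of $t$.
- In case (c) it is split into at most $c_{\lg(t)}$ open tasks of class $k+1$, its *children*, which are in turn treated at $t$.
- In case (d) it is made into a *thin task* $(k,j,B,Z)$, of class $k$ and *order* $j$.

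3) A thin task at $t$ is deleted if $t$ does not meet $Z$. Otherwise it is sent on to both successors, provided $\lg(t)<n$.

4) An *event of class $k$* occurs at $t$ if a task of class $k$ is split, made thin or deleted at $t$. Along a branch, one task causes events at no more than two nodes.

5) Let $\tau=(k,j,B,Z)$ be a thin task and $B'$ a part of $B$. A node $u$ *fails $\tau$ on $B'$* if $\tau$ was made thin at an initial segment of $u$, $\lg(u)>\max B'$, and $u{\restriction}\max B'$ meets $Z$. In that case $u$ also fails $\tau$ on every part of $B$ that ends no later than $B'$.

**1.7 Claim:** 1) Let the tasks arriving at $t\in{}^m2$ have classes $k_i$ and sets $Z_i$. Then every member of $X$ extending $t$ is in some $Z_i$, and
$$\sum_i(c_{m-1})^{-(k_i-k_0)}\le1 .$$

2) Let $\tau$ be a task of class $k\ge1$ present at $s$, and let $\lg(s)\le l\le n$. Let $F(\tau,s,l)$ be the set of $u\in{}^l2$ extending $s$ with the following property: $u$ fails some thin task $(k',j,B,Z)$, which is $\tau$ or descends from $\tau$, on an $e(k'-1,j)$-part included in $[\lg(s),l)$. Then $F(\tau,s,l)$ is $(k-1)$-small at $s$.

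3) Let $t$ extend $s_0$, and let $B\subseteq[\lg(s_0),\lg(t)]$ be an $(r+d+1)$-block with $\min B\ge d$. Then $B$ has an $r$-part whose convex hull contains no $m$ such that an event of class $\le d$ occurs at $t{\restriction}m$.

*Proof:* 1) The first assertion is preserved by each operation in 1.6. Every splitting before level $m$ produced at most $c_{m-1}$ children, so it did not increase the displayed sum.

2) Write $F=F(\tau,s,l)$. Suppose first that $\tau=(k,j,B,Z)$ is thin. If $B$ has no $e(k-1,j)$-part in $[\lg(s),l)$, then $F$ is empty. Otherwise let $B'$ be the first such part. Then $F$ consists of the $u$ extending $s$ for which $u{\restriction}\max B'$ meets $Z$. A node of length at most $\max B'$ which does not meet $Z$ does not meet $F$. So $F$ is $(B',j)$-thin above $s$, and rule (d) applies.

For open $\tau$ use induction on its derivation. If $\lg(s)=l$, or in case (a), $F$ is empty. In case (b), $F$ agrees above each successor $s'$ with $F(\tau,s',l)$. In case (c), $F$ is the union of the sets belonging to the children, and these are $k$-small at $s$. Case (d) was treated above.

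3) By induction on $d'\le d+1$ we find an $(r+d+1-d')$-part $P$ whose hull contains no event of class $<d'$. For $d'=0$ take $B$.

Given $P$ for some $d'\le d$, let $m=\min P$. No task of class $d'-1$ is split within the hull of $P$. So every task of class $d'$ that causes an event there arrives at $t{\restriction}m$. By (1) there are at most $(c_{m-1})^{d'}\le(c_m)^m$ such tasks, and they cause events on at most $2(c_m)^m$ levels. Hence one of the $3(c_m)^m$ immediate parts of $P$ has a hull free of these events. $\square_{1.7}$

**1.8 Proof of Lemma 1.5:** For a thin task $\tau$ of class $k$ and order $j'$, and for $0\le j\le j'+1$, put
$$w_j(\tau)=e(k-1,j')+(j'+1-j)(j'+3).$$
Thus $w_0(\tau)=e(k,j')$ and $w_{j'+1}(\tau)=e(k-1,j')$.

Call an extension $t$ of $s$ *$j$-good over $s$* if $t$ fails no thin task $\tau$ of order $\ge j$ on a $w_j(\tau)$-part included in $[\lg(s),\lg(t))$. We prove the following for every $j$.

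$\otimes_j$ If $s$ extends $s_0$ and $\lg(s)\le l\le n$, then some $t\in{}^l2$ is $j$-good over $s$.

This suffices. [Why? Let $t\in{}^n2$ be 0-good over $s_0$, and suppose $t\in X$. By 1.7(1), $t$ belongs to the set of a task arriving at $t$. Only rules (a) and (c) apply at level $n$, so that task is thin. Then $t$ fails it on its whole block, a contradiction.]

For $j\ge n$ there are no tasks of order $\ge j$, so $\otimes_j$ holds. Assume $\otimes_{j+1}$. Call a task or an event *heavy* if its class is at most $j+1$, and *light* otherwise. Thin tasks of order $j$ are heavy. We shall choose increasingly long nodes $s=t_0,t_1,\dots,t_r=t\in{}^l2$, each extending the previous one, such that:

$(\alpha)$ a heavy event occurs at $t_i$ whenever $0<i<r$;

$(\beta)$ $t_{i+1}$ fails no thin task $\tau$ of order $\ge j$ on a $(w_{j+1}(\tau)+1)$-part included in $[\lg(t_i),\lg(t_{i+1}))$.

Then $t$ is $j$-good over $s$. [Why? Suppose $t$ fails $\tau$, of order $\ge j$, on a $w_j(\tau)$-part $B'\subseteq[\lg(s),l)$. We have $w_j(\tau)\ge w_{j+1}(\tau)+j+3$ and $\min B'\ge j+2$. By 1.7(3) with $d=j+1$, the block $B'$ has a $(w_{j+1}(\tau)+1)$-part whose hull contains no heavy event. By $(\alpha)$ this part lies in one interval $[\lg(t_i),\lg(t_{i+1}))$, contrary to $(\beta)$.]

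*Choice of $t_{i+1}$.* Let $t_i$ be given, with $\lg(t_i)<l$. Consider the thin tasks of order exactly $j$ sent on from $t_i$, and the pairs $m<m'$ of consecutive elements of their blocks with $\lg(t_i)<m$ and $m'\le l$. We first choose an extension $u$ of $t_i$.

*Case 0: there is no such pair.* Let $u\in{}^l2$ be $(j+1)$-good over $t_i$.

In the remaining cases fix such a task $\sigma$ and such a pair, with $m'$ least. Let $v\in{}^m2$ be $(j+1)$-good over $t_i$.

*Case 1: a heavy event occurs after $t_i$ and no later than $v$.* Let $u=v$.

*Case 2: Case 1 does not hold, and some heavy thin task $\tau$ of order $>j$ arriving at $v$ has a $w_{j+1}(\tau)$-part included in $[m,m')$.* Let $u\in{}^{m'}2$ be $(j+1)$-good over $v$. Then $\tau$ is deleted between $v$ and $u$, which is a heavy event.

*Case 3: otherwise.* Let $\tau_a$ list the light tasks arriving at $v$, and let $k_a\ge j+2$ be their classes. Since $m\ge j+2$, we have $m(k_a-1-j)\ge k_a$. So by admissibility and 1.7(1),
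$$\sum_a(c_m)^{-(k_a-1-j)}\le\sum_a(c_{m-1})^{-k_a}\le1 .$$
By 1.7(2) and 1.4(3), the set $F=\bigcup_aF(\tau_a,v,m')$ is $j$-small at $v$. The hole of $\sigma$ at level $m'$ is not $j$-small at $v$. By 1.4(1) it contains an extension $u$ of $v$ with $u\notin F$. Then $\sigma$ is deleted after $v$ and no later than $u$, which is a heavy event.

Let $t_{i+1}$ be the first node after $t_i$, along $u$, at which a heavy event occurs. If there is none, we are in Case 0, and we let $t_{i+1}=u$. So $(\alpha)$ holds.

*Verification of $(\beta)$.* Suppose $t_{i+1}$ fails $\tau$ on a part $B''$ as in $(\beta)$. Then $B''$ has at least three $w_{j+1}(\tau)$-parts, and $t_{i+1}$ fails $\tau$ on each of them.

Suppose $\tau$ has order $j$. No heavy event occurs strictly between $t_i$ and $t_{i+1}$, so $\tau$ was already thin when it was sent on from $t_i$. The second of the three parts contains a consecutive pair strictly between $\lg(t_i)$ and $\lg(t_{i+1})$. This rules out Case 0. In the other cases $\lg(t_{i+1})\le m'$, so the pair contradicts the minimality of $m'$.

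Suppose $\tau$ has order $>j$. In Cases 0 and 1 this contradicts the goodness of $u$ over $t_i$. In Cases 2 and 3, one of the three parts lies in $[\lg(t_i),m)$ or in $[m,\lg(t_{i+1}))$. The first alternative contradicts the choice of $v$. In Case 2 the second contradicts the choice of $u$.

There remains the second alternative in Case 3. Now $\tau$ is, or descends from, a task $\tau'$ arriving at $v$. If $\tau'$ is light then $u\in F$, because $w_{j+1}(\tau)\ge e(k-1,j')$, where $k$ and $j'$ are the class and order of $\tau$. If $\tau'$ is heavy, it causes no event strictly between $t_i$ and $t_{i+1}$. So $\tau'=\tau$ was already thin on arrival at $v$, and Case 2 holds. Both conclusions are contradictions. $\square_{1.5}$

The next claim is the property used in §2.

**1.9 Claim:** Let $k\ge3$ and $m<\omega$. Call $Y\subseteq{}^m2$ a *$(k,m)$-root* of the clopen set $X$ if $Y$ is $(k-1)$-small and $X$ is $(k-1)$-small at every $t\in{}^m2\setminus Y$.

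1) Every $k$-small clopen set has a $(k,m)$-root.

2) If at most $c_m$ clopen sets have a common $(k,m)$-root, then their union is $(k-3)$-small.

*Proof:* 1) Regard $X$ as a $k$-small subset of ${}^n2$ with $n\ge m$, and let $\tau_0$ be the initial task of a derivation. Put $Y=F(\tau_0,\langle\rangle,m)$. By 1.7(2), $Y$ is $(k-1)$-small.

Let $t\in{}^m2\setminus Y$, and consider a task arriving at $t$, with class $k_i$ and set $Z_i$. If it is open, then $Z_i$ is $k_i$-small at $t$. Suppose it is thin, of order $j$. As it has not been deleted and $t\notin Y$, the first $e(k_i-1,j)$-part of its block does not end below $m$. So the second such part lies in $[m,n)$, and by rule (d), $Z_i$ is $(k_i-1)$-small at $t$.

Thus every $Z_i$ is $(k_i-1)$-small at $t$. By 1.7(1) and 1.4(3) with $q=c_{m-1}$, the set $X$ is $(k-1)$-small at $t$.

2) Let $W$ be the union and $Y$ the common root. By rule (c), $W$ is $(k-2)$-small at each $t\in{}^m2\setminus Y$. By (a) and (b), $W\setminus\bigcup_{t\in Y}[t]$ is $(k-2)$-small. Adding back $\bigcup_{t\in Y}[t]$ by (c) gives the result. $\square_{1.9}$

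**1.10 Conclusion:** For clopen $X$ let $\nu_{\bar c}(X)$ be the smaller of 1 and the infimum of the sums $\sum_i2^{-k_i}$, taken over finite covers of $X$ by $k_i$-small clopen sets.

1) If $X$ is $k$-small then $\nu_{\bar c}(X)\le2^{-k}$. If $\nu_{\bar c}(X)<2^{-k}$ then $X$ is $k$-small.

2) For every $k$ and all large $L$, every singleton in ${}^L2$ is $k$-small.

3) $\nu_{\bar c}$ is a diffuse Maharam submeasure.

*Proof:* 1) The first assertion is clear, and the second is 1.4(3) with $q=2$.

2) Let $j=k+1$, and let $B$ be an $e(k,j)$-block consisting of consecutive integers, starting at $j+2$. Take $L>\max B$. Every node of length less than $L$ has an immediate successor that does not meet a given singleton of ${}^L2$. By 1.4(4), the singleton is $(B,j)$-thin.

3) Monotonicity and subadditivity are clear. By (1) and Lemma 1.5, $\nu_{\bar c}({}^\omega2)=1$. By (2), $\nu_{\bar c}$ is diffuse. For exhaustivity it suffices to show that, for any $k$, an infinite sequence $\langle E_i:i<\omega\rangle$ of disjoint clopen sets has a $k$-small member.

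Let $j=k+2$, $m_0=j+2$ and $A_{-1}=\omega$. Given $m_l$ and an infinite set $A_{l-1}$, choose an infinite $A'\subseteq A_{l-1}$ such that for each $t\in{}^{m_l}2$, either all the $E_i$ with $i\in A'$ are $j$-small at $t$, or none is. In the first case call $t$ *easy*. Put $i_l=\min A'$ and $A_l=A'\setminus\{i_l\}$. Choose $m_{l+1}>m_l$ so that $E_{i_l}$ is a union of cylinders of length $m_{l+1}$.

Let $B=\{m_0,\dots,m_r\}$ be an $e(k+1,j)$-block, and fix $i\in A_r$. Let $E''$ be the part of $E_i$ lying above easy nodes with length in $B$, and let $E'=E_i\setminus E''$. Regard these sets as subsets of ${}^n2$ for a large $n$.

The set $E''$ is $j$-small. Indeed, along each branch either we reach an easy node, where $E''$ is $j$-small, or we reach a node of length $m_r$ that does not meet $E''$. Now apply (a) and (b).

The set $E'$ is $(B,j)$-thin. Indeed, let $t\in{}^{m_l}2$ with $l<r$. If $t$ is easy, the hole contains all extensions of $t$ of length $m_{l+1}$, so it is not $j$-small at $t$ by Lemma 1.5. If $t$ is not easy, the hole contains every $u\in{}^{m_{l+1}}2$ with $[u]\subseteq E_{i_l}$, and $E_{i_l}$ is not $j$-small at $t$.

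So $E'$ and $E''$ are both $(k+1)$-small, and $E_i$ is $k$-small. $\square_{1.10}$

**1.11 Remark:** No $\nu_{\bar c}$ is equivalent to a measure, so we have recovered Talagrand's theorem. Suppose it were equivalent to a probability measure. Choose $k\ge3$ so that $(k-3)$-small sets have measure less than $1/2$, and $\delta>0$ so that clopen sets of measure at most $\delta$ are $k$-small. By approximating independent sets, we get one $h$ for which there are arbitrarily many clopen sets of measure at most $\delta$, any $h$ of which cover more than half the measure. Take $m$ with $c_m\ge h$. Among more than $h\cdot2^{2^m}$ such sets, $h$ share a $(k,m)$-root, contrary to 1.9(2).

## §2 The additivities of Maharam ideals are independent

In 1.9 the number of possible roots is at most $2^{2^m}$, whatever $\bar c$ is, while $c_m$ is at our disposal. We now exploit this. The definition of $\nu_{\bar c}$ is arithmetical in $\bar c$, and exhaustivity is a $\Pi^1_1$ property, so the submeasures below keep their meaning in forcing extensions.

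**2.1 Definition:** 1) $\pi(m)=(m+1)2^{2^m}$.

2) A forcing notion $Q$ is *$\bar c$-linked* if there are sets $Q_{m,j}\subseteq Q$, for $m<\omega$ and $j<\pi(m)$, such that:

- any $c_m$ or fewer members of $Q_{m,j}$ have a common upper bound;
- each condition lies in $\bigcup_jQ_{m,j}$ for all large $m$.

3) Let $\nu$ be a Maharam submeasure, $\varepsilon>0$, and $\mathcal U$ a family of open sets closed under finite unions and containing $\emptyset$. Then $A(\nu,\varepsilon,\mathcal U)$ is $\{U\in\mathcal U:\nu(U)<\varepsilon\}$, ordered by inclusion.

A $\sigma$-centred forcing is $\bar c$-linked for every $\bar c$.

**2.2 Claim:** 1) $A(\nu,\varepsilon,\mathcal U)$ satisfies the c.c.c.

2) It adds an open set of submeasure at most $\varepsilon$ that includes every set $\bigcap_nU_n$ with $U_n\in\mathcal U$ and $\nu(U_n)\to0$.

3) $A(\nu_{\bar c},\varepsilon,\mathcal U)$ is $\bar c$-linked.

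*Proof:* 1) By 1.1(2), each condition $U$ has a clopen subset $C$ and a rational $\delta$ with $\nu(U\setminus C)<\delta$ and $\nu(C)+2\delta<\varepsilon$. Conditions with the same $C$ and $\delta$ are compatible.

2) Take the union of the generic filter. By compactness each of its clopen subsets is included in one condition. Every condition $U$ extends to $U\cup U_n$ for large $n$.

3) Write $\nu=\nu_{\bar c}$. List the pairs $(C,k)$ with $C$ clopen, $k\ge3$ and $\nu(C)+2^{3-k}<\varepsilon$. For each condition $U$ choose such a pair with $C\subseteq U$ and $\nu(U\setminus C)<2^{-k}$. Write $U\setminus C$ as an increasing union of clopen sets. These are $k$-small, so for each $m$ infinitely many of them have the same $(k,m)$-root $Y$.

If $(C,k)$ is among the first $m+1$ pairs, put $U$ into the $m$-th level piece indexed by $(C,k,Y)$. There are at most $\pi(m)$ such pieces. Consider at most $c_m$ members of one piece. Any clopen subset of their union is covered by $C$ together with at most $c_m$ clopen sets having the root $Y$. By 1.9(2) the union has submeasure at most $\nu(C)+2^{3-k}<\varepsilon$, so it is a condition. $\square_{2.2}$

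From now on $\mu$ is a fixed diffuse Maharam submeasure, for instance Lebesgue measure. The letter $z$ ranges over ${}^\omega2$, and $x$ ranges over ${}^\omega2\cup\{*\}$.

**2.3 Claim:** There are integers $m_0<L_0<m_1<L_1<\dots$, infinite sets $D_x\subseteq\omega$, and admissible sequences $\bar c^z$ with the following properties, where $\nu_z=\nu_{\bar c^z}$ and $\nu_*=\mu$.

(a) If $i\in D_x$ and $t\in{}^{L_i}2$, then $\nu_x([t])\le2^{-i}\pi(m_i)^{-i}$.

(b) If $z\ne x$, then $c^z_{m_i}\ge2^{2^{L_i}}$ for all but finitely many $i\in D_x$.

*Proof:* Let $\langle\sigma_i:i<\omega\rangle$ list each node once and the symbol $*$ infinitely often. Put $D_*=\{i:\sigma_i=*\}$, and let $D_z$ be the set of $i$ for which $\sigma_i$ is an initial segment of $z$. Any two of these sets have finite intersection.

Start with $m_0=1$ and $c^z_0=2$. At stage $i$ the sequences $\bar c^z{\restriction}m_i$ have been defined, and only finitely many distinct ones occur. Continue each of them by the rule $c_m=(c_{m-1})^m$, and call the result its *slow continuation*.

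Choose $k$ with $2^{-k}\le2^{-i}\pi(m_i)^{-i}$. By 1.10(2) and the diffuseness of $\mu$, choose $L_i>m_i$ so that every singleton of ${}^{L_i}2$ is $k$-small for each slow continuation, and $\mu([t])\le2^{-k}$ for all $t\in{}^{L_i}2$. Let $m_{i+1}=L_i+1$.

If $i\in D_z$, let $\bar c^z$ follow its slow continuation on $[m_i,L_i]$. Otherwise let $c^z_{m_i}$ be the larger of its slow value and $2^{2^{L_i}}$, and continue up to $L_i$ by the same rule. Then (b) holds.

Smallness of subsets of ${}^L2$ depends only on $c_0,\dots,c_L$, so (a) holds too. $\square_{2.3}$

**2.4 Definition:** Fix $x$.

1) $\mathcal X_x$ is the compact space of sequences $f=\langle f(i):i\in D_x\rangle$ with $f(i)\subseteq{}^{L_i}2$ and $|f(i)|\le\pi(m_i)^i$. Put
$$N_f=\{y\in{}^\omega2: y{\restriction}L_i\in f(i)\text{ for infinitely many }i\in D_x\}.$$
By 2.3(a), $N_f\in I_{\nu_x}$.

2) A *$d$-slalom* is a sequence $S=\langle S(i):i\in D_x\rangle$ with $S(i)\subseteq{}^{L_i}2$ and $|S(i)|\le\pi(m_i)^d$. We say that $f$ *misses $S$ from $n$ on* if $S(i)\not\subseteq f(i)$ for all $i\in D_x$ with $i\ge n$. For fixed $S$ and $n$, these $f$ form a closed nowhere dense subset of $\mathcal X_x$.

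3) For regular uncountable $\kappa$, a family $\langle f_\alpha:\alpha<\kappa\rangle$ in $\mathcal X_x$ is *$\kappa$-Luzin* if for all $d$, $n$ and every $d$-slalom $S$, fewer than $\kappa$ of the $f_\alpha$ miss $S$ from $n$ on.

For a $\kappa$-Luzin family the sets $N_{f_\alpha}$ cover ${}^\omega2$: given $y$, use the 0-slalom $S(i)=\{y{\restriction}L_i\}$. Hence ${\rm cov}(I_{\nu_x})\le\kappa$.

**2.5 Lemma:** A $\kappa$-Luzin family in $\mathcal X_x$ remains $\kappa$-Luzin after any finite support iteration of c.c.c. forcings in which each iterand is forced to be of size $<\kappa$, or $\sigma$-centred, or $\bar c^z$-linked for some $z\neq x$.

*Proof:* Suppose a forcing destroys the property. Then there are $d$, $n$, a name $\dot S$ for a $d$-slalom, a set $W\subseteq\kappa$ of size $\kappa$, and conditions $p_\alpha$ for $\alpha\in W$, such that
$$p_\alpha\Vdash\text{“}f_\alpha\text{ misses }\dot S\text{ from }n\text{ on”}.$$
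We first rule this out for a single iterand $Q$.

*$Q$ has size $<\kappa$.* We may assume that all the $p_\alpha$ are equal. Choose an increasing sequence above this condition that decides the values $\dot S(i)$ one after another. The decided values form a $d$-slalom which every $f_\alpha$, $\alpha\in W$, misses from $n$ on. This is a contradiction.

*$Q$ is $\bar c^z$-linked with $z\ne x$.* This includes the $\sigma$-centred case. Increasing $n$ and shrinking $W$, we may assume that for all $i\in D_x$ with $i\ge n$ we have $c^z_{m_i}\ge2^{2^{L_i}}$, and every $p_\alpha$ lies in $\bigcup_jQ_{m_i,j}$.

For such $i$ and each $j<\pi(m_i)$ there is a set $S_{i,j}\subseteq{}^{L_i}2$ of size at most $\pi(m_i)^d$ such that no member of $Q_{m_i,j}$ forces $\dot S(i)\ne S_{i,j}$. [Why? There are at most $2^{2^{L_i}}$ candidates. If each were refuted by a member of $Q_{m_i,j}$, a common upper bound would refute them all.]

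Let $S(i)=\bigcup_jS_{i,j}$ for $i\ge n$, and $S(i)=\emptyset$ for $i<n$. This is a $(d+1)$-slalom. Let $\alpha\in W$ and $i\in D_x$ with $i\ge n$. Some extension of $p_\alpha$ forces $\dot S(i)=S_{i,j}$ for some $j$, so $S_{i,j}\not\subseteq f_\alpha(i)$. Thus every $f_\alpha$, $\alpha\in W$, misses $S$ from $n$ on, again a contradiction.

Now argue by induction on the length $\delta$ of the iteration. Successor steps have just been treated. If ${\rm cf}(\delta)>\omega$, every slalom appears at an earlier stage.

Let ${\rm cf}(\delta)=\omega$. We may assume that all the $p_\alpha$ lie in $P_\gamma$ for one $\gamma<\delta$. By the c.c.c., some generic $G\subseteq P_\gamma$ contains $p_\alpha$ for $\kappa$ many $\alpha$. In $V[G]$ choose an increasing sequence in $P_\delta/G$ deciding the values $\dot S(i)$. They form a $d$-slalom in $V[G]$ which $\kappa$ many $f_\alpha$ miss from $n$ on. This contradicts the induction hypothesis. $\square_{2.5}$

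**2.6 Conclusion:** Let $\mu$ be a diffuse Maharam submeasure, and let $\langle\nu_z:z\in{}^\omega2\rangle$ be the diffuse Maharam submeasures of 2.3. Let $\lambda=\lambda^{<\lambda}$ be uncountable. Let $\kappa_*$ and $\kappa_z$ ($z\in{}^\omega2$) be any regular uncountable cardinals with $\kappa_*\le\kappa_z\le\lambda$. Then in some c.c.c. forcing extension:

(a) $2^{\aleph_0}=\lambda$, and Martin's Axiom holds for $\sigma$-centred forcing;

(b) ${\rm add}(I_\mu)={\rm cov}(I_\mu)=\kappa_*$;

(c) ${\rm add}(I_{\nu_z})={\rm cov}(I_{\nu_z})=\kappa_z$ for every $z$ in the ground model.

*Proof:* Below, $x$ ranges over $*$ and the ground model $z$. There are at most $\lambda$ such indices.

First add $\lambda$ Cohen reals. For each $x$, regard $\kappa_x$ of them as members of $\mathcal X_x$. They form a $\kappa_x$-Luzin family, because any slalom depends on only countably many of the Cohen reals, and the others avoid the nowhere dense sets it defines.

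Next perform a finite support iteration of length $\lambda$, with iterands of two kinds:

- $\sigma$-centred forcings of size $<\lambda$;
- forcings $A(\nu_x,\varepsilon,\mathcal U)$ with $\varepsilon$ rational and $|\mathcal U|<\kappa_x$.

Every such forcing of the final model appears at an intermediate stage, since $\lambda$ is regular and the iteration is c.c.c. As $\lambda^{<\lambda}=\lambda$, the usual bookkeeping lets us force with each of them at cofinally many stages. This gives (a).

Fix $x$. The iterands for $\nu_x$ and for $\nu_*$ have size less than $\kappa_x$, because $\kappa_*\le\kappa_x$. The iterands for $\nu_z$ with $z\ne x$ are $\bar c^z$-linked by 2.2(3). The remaining ones are $\sigma$-centred. By Lemma 2.5 the $\kappa_x$-Luzin family survives, so ${\rm cov}(I_{\nu_x})\le\kappa_x$.

In the final model, take fewer than $\kappa_x$ members of $I_{\nu_x}$. Include each of them in a set $\bigcap_nU_n$ with $U_n$ open and $\nu_x(U_n)\to0$. Let $\mathcal U$ consist of the finite unions of all these open sets, so that $|\mathcal U|<\kappa_x$. For each rational $\varepsilon>0$ we forced with $A(\nu_x,\varepsilon,\mathcal U)$. By 2.2(2), the union of the given sets is included in an open set of submeasure at most $\varepsilon$. So
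$$\kappa_x\le{\rm add}(I_{\nu_x})\le{\rm cov}(I_{\nu_x})\le\kappa_x .\qquad\square_{2.6}$$

When $\mu$ is Lebesgue measure, the restriction $\kappa_*\le\kappa_z$ cannot be dropped, since ${\rm add}(\mathcal N)\le{\rm add}(I_{\nu_z})$. Taking $\kappa_*<\kappa_z$ answers $(*)$.

To answer $(**)$ in ZFC we use the definable form of the Tukey order. A *$\nu$-code* is a sequence $a=\langle U_n:n<\omega\rangle$ of open sets with $\nu(U_n)\le2^{-n}$, and $N_a=\bigcap_nU_n$. We say that $I_\nu$ is *Borel Tukey below* $I_{\nu'}$ if there are Borel maps $\varphi$ from $\nu$-codes to $\nu'$-codes, and $\psi$ in the opposite direction, such that
$$N_{\varphi(a)}\subseteq N_b\ \Rightarrow\ N_a\subseteq N_{\psi(b)}.$$

**2.7 Conclusion:** 1) $I_\mu$ is Borel Tukey below no $I_{\nu_z}$, and for $z\ne z'$, $I_{\nu_z}$ is not Borel Tukey below $I_{\nu_{z'}}$. Since $\mu$ was arbitrary, no diffuse Maharam submeasure has an ideal below those of all the others.

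2) For some diffuse Maharam submeasure $\nu\in L$, it is consistent that every $\mathbf\Sigma^1_2$ set differs from a Borel set by a member of $I_\nu$, while no real is random over $L$.

*Proof:* 1) Such maps $\varphi,\psi$ give ${\rm add}(I_{\nu'})\le{\rm add}(I_\nu)$. Their defining property is $\mathbf\Pi^1_2$, so by Shoenfield's theorem it holds in every forcing extension. Force $\lambda^{<\lambda}=\lambda$ for some $\lambda\ge\aleph_2$, and apply 2.6 with $\kappa_*<\kappa_z$, or with $\kappa_z<\kappa_{z'}$, respectively.

2) Start with $V=L$. Let $\mu$ be Lebesgue measure, $\kappa_*=\aleph_1$, and $\kappa_z=\lambda=\aleph_2$ for all $z$. Let $\nu$ be any $\nu_z$. By CH there is a Luzin set in $\mathcal X_*$, and it is an $\aleph_1$-Luzin family in the sense of 2.4. By Lemma 2.5 it survives the whole forcing of 2.6, including the initial Cohen reals. So every real lies in a Lebesgue null set coded in $L$.

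A $\mathbf\Sigma^1_2$ set $A$ is a union of $\aleph_1$ Borel sets. Since ${\rm Borel}/I_\nu$ is c.c.c., countably many of them have a union $B$ that includes each of the others modulo $I_\nu$. As ${\rm add}(I_\nu)=\aleph_2$, we get $A\setminus B\in I_\nu$. $\square_{2.7}$
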